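\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Minimizer and Minimum of Convex Functions:\\ Short Proofs of the Uncertainty Principle and of Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the white noise model with a convex drift, the local minimax risks for the minimizer and the minimum obey an Uncertainty Principle, due to Cai, Chen and Zhu. A short and self-contained proof is given. The upper bounds rest on one elementary inequality, obtained by contracting an interval toward a minimizer. The proof improves the constants and determines the dependence on the confidence level, which corrects one bound in the original statement.

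A short proof is also given that the benchmarks in the principle can be attained at all convex functions simultaneously. The procedure is a single search through the empirical Haar coefficients and needs no sample splitting.
\end{abstract}

\section{Introduction}

The problem of locating the extremum of a noisy function goes back at least to \citet{KW}. Rates for its location and size under smoothness assumptions can be found in \citet{Muller} and \citet{BGZ}. For convex functions, \citet{CCZ}, henceforth CCZ, measured the difficulty of these two tasks at each individual function and found that one determines the other. The purpose of this paper is to give a simpler proof of their result.

The observation is
\[
\dd Y(t)=f(t)\,\dd t+\eps\,\dd W(t),\qquad 0\le t\le 1,
\]
with $W$ a standard Brownian motion and $\eps>0$ known. The drift belongs to the class $\F$ of convex functions $[0,1]\to\mathbb R$ that attain their minimum $M(f)$ at exactly one point $Z(f)$.

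\subsection{Function-specific Benchmarks and Uncertainty Principle}

The benchmarks of CCZ for the minimizer are
\[
R_z(\eps;f)=\sup_{g\in\F}\inf_{\hat Z}\max_{h\in\{f,g\}}\E_h|\hat Z-Z(h)|,
\qquad
L_{z,\alpha}(\eps;f)=\sup_{g\in\F}\inf_{CI}\E_fL(CI).
\]
Here $L(CI)$ denotes length, and the last infimum runs over intervals that cover $Z(h)$ with $\P_h$-probability at least $1-\alpha$ for both $h=f$ and $h=g$. Replacing $Z$ by $M$ defines $R_m(\eps;f)$ and $L_{m,\alpha}(\eps;f)$. The Uncertainty Principle (Theorem 2.2 of CCZ) asserts that, uniformly over $f\in\F$,
\[
R_z(\eps;f)\,R_m(\eps;f)^2\asymp\eps^2
\qquad\text{and}\qquad
L_{z,\alpha}(\eps;f)\,L_{m,\alpha}(\eps;f)^2\asymp_\alpha\eps^2 .
\]

CCZ reach it through a chain of comparisons. Each benchmark is bounded above and below by a local modulus of continuity (their Theorem 2.1). Each modulus is bounded above and below by a water-filling quantity (their Proposition 2.2). The behavior of these quantities under a change of noise level is also controlled (their Proposition 2.1).

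We bound the products directly. For any convex $f,g,h\in\F$, a few lines show that
\[
|Z(g)-Z(f)|\cdot|M(h)-M(f)|^2\le 25\max\{\|g-f\|_2,\|h-f\|_2\}^2 .
\]
The two alternatives may lie at different distances from $f$, so the inequality can be inserted as it stands into the exact solution of the two-point problem. No moduli, no scaling estimates and no search for extremal alternatives are needed. The whole proof is in Section~\ref{sec:proofUP}.

\subsection{Adaptive Procedures}

CCZ also construct estimators and confidence intervals that come within a constant factor of the four benchmarks at every $f$ (their Theorems 3.1--3.4). They split the data into three independent copies, for localization, stopping and estimation. We obtain the same guarantees from one rule applied to the original data: follow a sign change in the Haar coefficients from level to level, and stop when none is significant. Orthogonality of the Haar system supplies the independence. This part is not used in the proof of the Uncertainty Principle.

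\subsection{Related Literature}

Function-specific benchmarks of this kind come from \citet{CL} and \citet{CLX}. The two-point calculation below is classical; see \citet{LeCam} for risks and \citet{Pratt} for expected lengths. Water-filling, and its use for the lower half of the principle, are due to CCZ. Our contraction argument uses the same feature of convexity as the bias-halving inequality for local averages in \citet[Lemma 1]{CLX}.

From CCZ we also borrow the ideas of localizing on dyadic intervals, stopping when a slope is insignificant, and going back a few levels to form an interval for the minimizer. Selection of a scale by independent contrasts appears in \citet{CLX}. Shrinking an interval by noisy comparisons is standard in bandit convex optimization \citep{Agarwal}. Recent one-dimensional results in that setting, where the design is sequential, include \citet{Carpentier} and \citet{Breuer}. No result from any of these papers is assumed here. Statements and numbering attributed to CCZ refer to the main text of the arXiv version.

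\subsection{Organization of the Paper}

Section~\ref{sec:UP} states the Uncertainty Principle and its three ingredients. Section~\ref{sec:adapt} presents the adaptive procedure and its guarantees, and Section~\ref{sec:disc} contains some closing comments. All proofs are in the Appendix.

\subsection{Notation}

We write $\Phi$ for the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, $x_+=\max\{x,0\}$, and $\|\cdot\|_2$ for the norm of $L_2[0,1]$. For an interval $J$ and $c>0$, $cJ$ is the interval with the same center and $c$ times the length. We use the bound $\Phi(-x)\le\frac12e^{-x^2/2}$ for $x\ge0$.

\section{Benchmarks and Uncertainty Principle}\label{sec:UP}

\subsection{Evaluating the Benchmarks}

For $d\ge0$ and $0<\alpha<1/2$, put
\[
\psi(d)=\Phi(-d/2),\qquad \psi_\alpha(d)=\bigl(\Phi(z_\alpha-d)-\alpha\bigr)_+ .
\]
Both functions are continuous and nonincreasing. Moreover $\psi_\alpha(0)=1-2\alpha$, $\psi_\alpha(z_\alpha)=\frac12-\alpha$, and $\psi_\alpha(d)=0$ for $d\ge2z_\alpha$.

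\begin{prop}[Two-point formulas]\label{prop:two}
For $f\in\F$ and $d_g=\|g-f\|_2/\eps$,
\[
R_z(\eps;f)=\sup_{g\in\F}|Z(g)-Z(f)|\,\psi(d_g),\qquad
L_{z,\alpha}(\eps;f)=\sup_{g\in\F}|Z(g)-Z(f)|\,\psi_\alpha(d_g).
\]
The same formulas hold for $R_m$ and $L_{m,\alpha}$ with $M$ in place of $Z$.
\end{prop}

The next inequality is the new ingredient. It gives the upper half of the principle.

\begin{prop}[Contraction inequality]\label{prop:contr}
If $f,g,h\in\F$, $\|g-f\|_2\le r$ and $\|h-f\|_2\le r$, then
\[
|Z(g)-Z(f)|\cdot|M(h)-M(f)|^2\le25r^2 .
\]
\end{prop}

For the lower half we use the water-filling quantities of CCZ. The function $a\mapsto\|(M(f)+a-f)_+\|_2$ is continuous and unbounded, vanishes at $0$, and is strictly increasing where it is positive. For $r>0$, let $\rho_m(r;f)$ be the point at which it equals $r$, and let
\[
\rho_z(r;f)=\sup\{|x-Z(f)|:\ f(x)\le M(f)+\rho_m(r;f)\}.
\]

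\begin{prop}[Water-filling]\label{prop:water}
For $f\in\F$ and $r>0$,
\begin{equation}\label{eq:vol}
r^2/2\le\rho_z(r;f)\,\rho_m(r;f)^2\le3r^2 .
\end{equation}
For either subscript $i\in\{z,m\}$,
\begin{equation}\label{eq:low}
R_i(\eps;f)\ge\psi(r/\eps)\,\rho_i(r;f),\qquad
L_{i,\alpha}(\eps;f)\ge\psi_\alpha(r/\eps)\,\rho_i(r;f).
\end{equation}
\end{prop}

\subsection{Uncertainty Principle}

\begin{theorem}[Uncertainty Principle]\label{thm:UP}
For all $f\in\F$, $\eps>0$ and $0<\alpha<1/2$,
\begin{align}
\frac{\Phi(-0.5)^3}{2}\,\eps^2&\le R_z(\eps;f)\,R_m(\eps;f)^2\le\frac{25}{e}\,\eps^2,\label{eq:UPR}\\
\frac{(1-2\alpha)^3z_\alpha^2}{16}\,\eps^2&\le L_{z,\alpha}(\eps;f)\,L_{m,\alpha}(\eps;f)^2\le100\,(1-2\alpha)^3z_\alpha^2\,\eps^2.\label{eq:UPL}
\end{align}
\end{theorem}

\begin{remark}[Comparison with CCZ]
In \eqref{eq:UPR} the lower constant is that of CCZ, and $25/e<10$ replaces their $274$. For confidence intervals they take $\alpha<0.3$, so that $z_\alpha>1/2$, and their lower constant is $(0.6-2\alpha)^3/18$. Ours is larger, since
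\[
\frac{(0.6-2\alpha)^3}{18}\le0.012\,(1-2\alpha)^3<\frac{(1-2\alpha)^3z_\alpha^2}{16}.
\]
\end{remark}

\begin{remark}[A correction]
The upper constant for confidence intervals is printed in CCZ as $3^7(1-2\alpha)^3$. It follows from \eqref{eq:UPL} for $2\cdot10^{-6}\le\alpha<0.3$, where $100z_\alpha^2<3^7$. It cannot hold for all $\alpha$: the lower bound in \eqref{eq:UPL} contradicts it, at every $f$, once $z_\alpha^2\ge16\cdot3^7$.

A factor $z_\alpha^3$ appears to have been dropped. Theorem 2.1 of CCZ has upper constants $A_1=1.5$ and $B_\alpha=3(1-2\alpha)z_\alpha$. Their $274$ is $81A_1^3$ rounded up, and the corresponding constant for intervals is $81B_\alpha^3=3^7(1-2\alpha)^3z_\alpha^3$. The bound with this constant follows from \eqref{eq:UPL}, with strict inequality, for every $\alpha<0.3$. Inequality \eqref{eq:UPL} also shows that the exact order as $\alpha\to0$ is $z_\alpha^2$.
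\end{remark}

\section{Adaptive Procedures and Optimality}\label{sec:adapt}

\subsection{The Construction}

\subsubsection{Haar Coefficients}

A \emph{cell} of level $j\ge0$ is an interval $[im_j,(i+1)m_j]$, where $m_j=2^{-j}$ and $i\in\mathbb Z$. The left and right neighbors of a cell $K$ at the same level are $K^-$ and $K^+$. Its left and right halves are $K_L$ and $K_R$. For an interval $H\subset[0,1]$, let $\bar Y(H)=|H|^{-1}\int_H\dd Y$ and $\bar f(H)=|H|^{-1}\int_Hf$.

With $s_j=2\eps/\sqrt{m_j}$, define for each level-$j$ cell $K\subset[0,1]$
\[
X_K=\frac{\bar Y(K_R)-\bar Y(K_L)}{s_j}=\frac{\Delta_K}{s_j}+\xi_K,
\qquad \Delta_K=\bar f(K_R)-\bar f(K_L).
\]
The Haar functions are orthonormal, so the $\xi_K$, over all cells and all levels, are independent $N(0,1)$ variables. Put $X_K=-\infty$ for cells to the left of $[0,1]$ and $X_K=+\infty$ for cells to its right.

\subsubsection{Localization and Stopping}

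Call a cell $K\subset[0,1]$ a \emph{bracket} if
\[
X_{K^-}<-3\qquad\text{and}\qquad X_{K^+}>3 .
\]
Start from $J_0=[0,1]$. At level $j\ge1$, the \emph{candidates} are the level-$j$ cells in $3J_{j-1}\cap[0,1]$; there are at most six. If some candidate is a bracket, let $J_j$ be the leftmost one and continue. Otherwise stop, and set $T=j$.

The centers of $J_j$ and $J_{j-1}$ are at most $5m_j/2$ apart. Hence
\begin{equation}\label{eq:nest}
5J_j\subset5J_{j-1}.
\end{equation}
For $1\le j\le T$, let $\K_j$ be the set of level-$j$ cells in $5J_{j-1}\cap[0,1]$, and let $\K_0=\{[0,1]\}$. The set $\K_j$ has at most ten members. It contains the candidates and their neighbors in $[0,1]$. By \eqref{eq:nest}, each of its members is a half of a member of $\K_{j-1}$.

\subsubsection{Estimation and Inference}

Let $\hat Z$ be the center of $J_{T-1}$, and let
\[
\hat M=\min\{\bar Y(H):\ H\text{ is a half of a cell in }\K_1\cup\dots\cup\K_T\}.
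\]
With $k=\lceil\log_{100}(1/\alpha)\rceil$ and $c_\alpha=4000\,\alpha^{-3/2}$, the confidence intervals are
\[
CI_{z,\alpha}=5J_{(T-1-k)_+}\cap[0,1],\qquad
CI_{m,\alpha}=[\hat M-c_\alpha s_T,\ \hat M+c_\alpha s_T].
\]
Each level requires at most twenty local averages.

\subsection{Statistical Optimality}

\begin{theorem}[The minimizer]\label{thm:Z}
For every $f\in\F$ and $0<\alpha<1$, the interval $CI_{z,\alpha}$ covers $Z(f)$ with probability at least $1-\alpha$, and
\[
\E_f|\hat Z-Z(f)|\le40\,\rho_z(\eps;f),\qquad \E_fL(CI_{z,\alpha})\le130\cdot2^k\rho_z(\eps;f).
\]
\end{theorem}

\begin{theorem}[The minimum]\label{thm:M}
For every $f\in\F$ and $0<\alpha<1$, the interval $CI_{m,\alpha}$ covers $M(f)$ with probability at least $1-\alpha$, and
\[
\E_f|\hat M-M(f)|\le400\,\rho_m(\eps;f),\qquad \E_fL(CI_{m,\alpha})\le18\,c_\alpha\,\rho_m(\eps;f).
\]
\end{theorem}

Take $r=\eps$ in \eqref{eq:low}, and note that $\psi_\alpha(1)>0$ when $\alpha<0.3$. It follows that both risks are within an absolute constant factor of $R_z$ and $R_m$. For $\alpha<0.3$, both expected lengths are within a factor depending only on $\alpha$ of $L_{z,\alpha}$ and $L_{m,\alpha}$.

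These are the guarantees of Theorems 3.1--3.4 of CCZ, for a different procedure. Their explicit constants are $53$ and $449$ for the two risks and $17.5\,(24\cdot2^{K_\alpha}-3)$ for the length of the interval for $Z(f)$, where $K_\alpha=\lceil\log\alpha/\log\Phi(-2)\rceil\ge k$. The constants above are smaller in all three cases.

\section{Discussion}\label{sec:disc}

The exponent $2$ in the Uncertainty Principle has a simple source. If the minimizer can be moved across an interval of length $\ell$ at an $L_2$ cost $r$, then $f-M(f)$ is of order at most $r/\sqrt\ell$ on that interval, in root mean square. Convexity then prevents any perturbation of size $r$ from changing the minimum by more than this order.

We have not optimized the constants. In particular, $c_\alpha$ comes from Markov's inequality and is too large for practical use. The regression model and the super-efficiency theorem of CCZ are not treated here.

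\appendix
\section{Proofs}

\subsection{Proof of the Uncertainty Principle}\label{sec:proofUP}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Fix $g$ and write $d=d_g$. Let $\theta$ be $Z$ or $M$, and put $\delta=|\theta(g)-\theta(f)|$. If $d=0$, then $f=g$ on $(0,1)$, so $\delta=0$ and there is nothing to prove. Otherwise
\[
S=\frac1{\eps^2d}\int_0^1(g-f)\,(\dd Y-f\,\dd t)
\]
is $N(0,1)$ under $f$ and $N(d,1)$ under $g$, and $\dd\P_g/\dd\P_f=e^{dS-d^2/2}$.

The two losses of any estimator add up to at least $\delta$. Its two risks therefore add up to at least $\delta\int\min(\dd\P_f,\dd\P_g)=2\delta\psi(d)$. The estimator that reports $\theta(g)$ if $S>d/2$, and $\theta(f)$ otherwise, has both risks equal to $\delta\psi(d)$.

By the Neyman--Pearson lemma, an interval with coverage $1-\alpha$ under $g$ contains $\theta(g)$ with $\P_f$-probability at least $\P_f(S\ge d-z_\alpha)=\Phi(z_\alpha-d)$. If it also has coverage $1-\alpha$ under $f$, it contains both values with $\P_f$-probability at least $\psi_\alpha(d)$. Its expected length is then at least $\delta\psi_\alpha(d)$. Equality holds for the shortest interval that contains $\theta(f)$ when $S\le z_\alpha$ and contains $\theta(g)$ when $S\ge d-z_\alpha$.
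\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contr}]
Subtracting a constant from all three functions, assume $M(f)=0$, so that $f\ge0$. Let $I$ be the interval between $Z(f)$ and $Z(g)$, let $\ell$ be its length, and let $\|\cdot\|_I$ be the norm of $L_2(I)$. For $y\in[0,1]$, the contraction $c_y(t)=y+(t-y)/4$ satisfies
\[
\|u\circ c_y\|_I\le2\|u\|_2\qquad\text{for all }u\in L_2[0,1],
\]
by a change of variable.

First take $y=Z(f)$ and $u=f-g$, and let $t\in I$. Convexity gives $f(c_y(t))\le f(t)/4$. Also $g(c_y(t))\ge g(t)$, because $t$ lies between $c_y(t)$ and $Z(g)$. Hence
\[
\tfrac34f\le f-f\circ c_y\le u-u\circ c_y\quad\text{on }I,
\]
and so $\|f\|_I\le\frac43(r+2r)=4r$.

Now take $y=Z(h)$ and $v=h-f$. Since $f\ge0$ and $h$ is convex, we have $v\circ c_y\le h\circ c_y\le\frac34M(h)+\frac14h$. Together with $M(h)\le h$ and $h=f+v$, this gives
\[
M(h)\le f+v,\qquad -3M(h)\le f+v-4\,v\circ c_y .
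\]
Take norms on $I$ in the first inequality if $M(h)\ge0$, and in the second if $M(h)<0$. The results are $\sqrt\ell\,|M(h)|\le4r+r$ and $3\sqrt\ell\,|M(h)|\le4r+r+8r$, respectively. In both cases $\ell\,M(h)^2\le25r^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:water}]
Assume $M(f)=0$. Write $a=\rho_m(r;f)$, $w=\rho_z(r;f)$ and $A=\{f\le a\}$, so that $r^2=\int_A(a-f)^2$. The interval $A$ has length at most $2w$, which gives $r^2\le2wa^2$. For $x\in A$, the graph of $f$ between $Z(f)$ and $x$ lies below the line from $(Z(f),0)$ to $(x,a)$. Hence $r^2\ge a^2|x-Z(f)|/3$, and \eqref{eq:vol} follows.

For $x\in A$ and $\delta>0$, the convex function $g(t)=\max\{f(t),a\}+\delta|t-x|$ has unique minimizer $x$ and minimum $a$. It satisfies $\|g-f\|_2\le r+\delta$. Insert it in Proposition~\ref{prop:two}, let $\delta\downarrow0$, and take the supremum over $x\in A$. This gives \eqref{eq:low}.
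\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UP}]
By Proposition~\ref{prop:water},
\[
R_zR_m^2\ge\psi(r/\eps)^3\,r^2/2,\qquad L_{z,\alpha}L_{m,\alpha}^2\ge\psi_\alpha(r/\eps)^3\,r^2/2 .
\]
The choices $r=\eps$ and $r=z_\alpha\eps$, respectively, give the two lower bounds.

For the upper bounds, write $d=\max\{d_g,d_h\}$. By Propositions~\ref{prop:two} and~\ref{prop:contr},
\[
R_zR_m^2\le25\eps^2\sup_{g,h\in\F}d^2\,\psi(d_g)\,\psi(d_h)^2
\le25\eps^2\sup_{d\ge0}d^2\,\psi(d)\,\psi(0)^2 .
\]
The last supremum is at most $\sup_d(d^2/8)e^{-d^2/8}=1/e$. In the same way,
\[
L_{z,\alpha}L_{m,\alpha}^2\le25\eps^2\sup_{d\ge0}d^2\,\psi_\alpha(d)\,\psi_\alpha(0)^2\le25\eps^2(2z_\alpha)^2(1-2\alpha)^3 .\qedhere
\]
\end{proof}

\subsection{Proof of Adaptivity}

Adding a constant to $f$ shifts $\hat M$ by that constant and leaves the search unchanged, so we assume $M(f)=0$. Write $t_*=Z(f)$, $a=\rho_m(\eps;f)$ and $w=\rho_z(\eps;f)$. Then $w\le1$ and $\eps\le a$, and $\eps^2/2\le wa^2\le3\eps^2$ by \eqref{eq:vol}.

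\begin{lemma}\label{lem:cells}
Let $K\subset[0,1]$ be a cell of level $j$, and write $m=m_j$.
\begin{enumerate}
\item[(a)] If $K\subset[t_*,1]$, then $\Delta_K\ge0$. If in addition $m>2w$, then $\Delta_K/s_j\ge(m/w)^{3/2}/(4\sqrt2)$.
\item[(b)] If $K$ lies to the right of a level-$j$ cell $K_0$ containing $t_*$, then the left half $H$ of $K_0^+$ satisfies $\bar f(H)\le3\Delta_K$.
\item[(c)] If $t_*\notin3K$, then $K$ is a bracket with probability at most $\Phi(-3)$.
\item[(d)] If $m\le w/4$, then $K$ is a bracket with probability at most $\Phi(-2.75)$.
\end{enumerate}
The mirror images of {\rm(a)} and {\rm(b)} hold to the left of $t_*$, with $-\Delta_K$ in place of $\Delta_K$.
\end{lemma}

\begin{proof}
The quantity $\Delta_K$ is the average over $K_L$ of $D(t)=f(t+m/2)-f(t)$, and $D$ is nondecreasing by convexity.

(a) We have $\Delta_K\ge D(t_*)=f(t_*+m/2)\ge0$. Since $f>a$ to the right of $t_*+w$, convexity gives $f(t_*+m/2)\ge am/(2w)$ when $m/2>w$. Divide by $s_j$ and use $a\ge\eps/\sqrt{2w}$.

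(b) For $t\in H$ we have $0\le t-t_*\le3m/2$. Comparing slopes gives $f(t)\le\frac{t-t_*}{m/2}D(t)\le3D(t)$. Thus $\bar f(H)\le3\Delta_{K_0^+}\le3\Delta_K$.

(c) By symmetry, suppose $t_*$ lies to the left of $3K$. Then $K^-\subset[t_*,1]$, so $\P(X_{K^-}<-3)\le\Phi(-3)$ by (a).

(d) By symmetry and the definition of $w$, we may suppose that $t_*+w\le1$ and $f\le a$ on $[t_*,t_*+w)$. Then all slopes of $f$ on $[0,t_*+3w/4]$ are at most $4a/w$. If $K^-\subset[t_*,1]$, argue as in (c). Otherwise $K^+\subset[0,t_*+3w/4]$, so $\Delta_{K^+}\le2am/w$ and
\[
\frac{\Delta_{K^+}}{s_j}\le\frac{am^{3/2}}{w\eps}\le\sqrt3\,(m/w)^{3/2}<\frac14 .
\]
Hence $\P(X_{K^+}>3)\le\Phi(-2.75)$.
\end{proof}

Call a bracket $K$ \emph{false} if $t_*\notin3K$. The event $\{T\ge j\}$, the candidates at level $j$ and the set $\K_j$ are determined by the coefficients of levels below $j$. Those of level $j$ are independent of them. Conditionally on the earlier levels, Lemma~\ref{lem:cells}(c) and (d) therefore give, on $\{T\ge j\}$,
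\begin{align}
\P(\text{some candidate at level $j$ is a false bracket})&\le6\Phi(-3)<1/100,\label{eq:false}\\
\P(T>j)&\le6\Phi(-2.75)<1/50\quad\text{if }m_j\le w/4.\label{eq:stop}
\end{align}
In particular, $T$ is finite almost surely.

Let $\tau$ be the first level $j\ge1$ at which either the search stops or $J_j$ is false. Then $\tau\le T$ and $t_*\in3J_{\tau-1}$, so some candidate $K_0$ at level $\tau$ contains $t_*$. We claim that there is a cell $K\in\K_\tau$ such that
\begin{equation}\label{eq:weak}
\text{$K$ is to the right of $K_0$ and $X_K\le3$,\quad or\quad $K$ is to the left of $K_0$ and $X_K\ge-3$.}
\end{equation}
If $\tau=T$, then $K_0$ is not a bracket, and a neighbor that fails the test serves as $K$. It lies in $[0,1]$, because cells outside $[0,1]$ always pass. If $\tau<T$, take the neighbor of the false bracket $J_\tau$ on the side facing $t_*$.

\begin{lemma}\label{lem:scale}
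We have $\sum_{j:\,m_j>12w}m_j\P(\tau=j)\le w/8$, $\ \E m_T\le13w$, and $\E s_T\le9a$.
\end{lemma}

\begin{proof}
Suppose $x=m_j/w>12$. Then $x^{3/2}/(4\sqrt2)-3\ge x/3$. By \eqref{eq:weak}, Lemma~\ref{lem:cells}(a) and a union bound over $\K_j$, conditionally on the earlier levels,
\[
\P(\tau=j)\le10\,\Phi(-x/3)\le5e^{-2x/3}.
\]
Since $xe^{-2x/3}$ decreases for $x\ge12$, the sum in the statement is at most $60w\sum_{i\ge0}2^ie^{-8\cdot2^i}\le w/8$. It follows that $\E m_T\le\E m_\tau\le12w+w/8$.

Let $j_0$ be the first level with $m_{j_0}\le w/4$. Then $m_{j_0}>w/8$, so $s_{j_0}\le2\eps\sqrt{8/w}\le8a$. By \eqref{eq:stop}, $\P(T\ge j_0+i)\le50^{-i}$. Hence $\E s_T\le8a\sum_{i\ge0}(\sqrt2/50)^i\le9a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
We have $t_*\in3J_{\tau-1}$, and $\hat Z\in5J_{\tau-1}$ by \eqref{eq:nest}. So $|\hat Z-t_*|\le8m_\tau$. If $\tau=T$, then $\hat Z$ is the center of $J_{\tau-1}$ and $|\hat Z-t_*|\le3m_\tau$. Consider separately the events $\{m_\tau\le12w,\ \tau=T\}$, $\{m_\tau\le12w,\ \tau<T\}$ and $\{m_\tau>12w\}$. By \eqref{eq:false} and Lemma~\ref{lem:scale},
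\[
\E|\hat Z-t_*|\le36w+\sum_{j:\,m_j\le12w}\frac{8m_j}{100}+w\le40w .
\]

Let $\nu$ be the first level $j<T$ with $t_*\notin5J_j$, and let $\nu=\infty$ if there is none. This is a stopping time. If $CI_{z,\alpha}$ misses $t_*$, then $\nu+k\le T-1$, and by \eqref{eq:nest} the brackets $J_{\nu+1},\dots,J_{\nu+k}$ are all false. By \eqref{eq:false}, this has probability at most $100^{-k}\le\alpha$. Finally, $L(CI_{z,\alpha})\le5\cdot2^{k+1}m_T$, and $\E m_T\le13w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Put $\eta_j=\max_{K\in\K_j}|\xi_K|$ and $V=\sum_{j=0}^Ts_j\eta_j$. Given the earlier levels, $\eta_j$ is the largest absolute value of at most ten standard normal variables. Its conditional mean is therefore at most $\sqrt{2\log20}<2.5$. Since $\sum_{j\le T}s_j\le3.5\,s_T$, Lemma~\ref{lem:scale} gives
\[
\E V\le2.5\sum_{j\ge0}s_j\P(T\ge j)\le2.5\cdot3.5\cdot9a\le80a .
\]

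In passing from a level-$j$ cell $K$ to one of its halves, the error $\bar Y-\bar f$ changes by $\pm s_j\xi_K/2$. On $[0,1]$ the error is $\eps W(1)$. Each cell of $\K_j$ is a half of a cell of $\K_{j-1}$, so every $H$ in the definition of $\hat M$ satisfies
\[
|\bar Y(H)-\bar f(H)|\le\eps|W(1)|+V/2 .
\]
All these $H$ have $\bar f(H)\ge0$. By \eqref{eq:weak} and Lemma~\ref{lem:cells}(b), one of them has $\bar f(H)\le3s_\tau(3+\eta_\tau)\le9s_T+3V$. Therefore
\[
|\hat M|\le9s_T+3.5V+\eps|W(1)|,\qquad\text{and}\qquad \E|\hat M|\le81a+280a+a\le400a .
\]

By Markov's inequality, with probability at least $1-\alpha$ we have both $|\hat M|\le800a/\alpha$ and $m_T\le26w/\alpha$. On this event, using $wa^2\le3\eps^2$,
\[
s_T=\frac{2\eps}{\sqrt{m_T}}\ge2a\sqrt{\frac{\alpha}{78}}\ge\frac{a\sqrt\alpha}{5},
\]
and so $|\hat M|\le c_\alpha s_T$. This proves coverage. The expected length is $2c_\alpha\E s_T\le18c_\alpha a$.
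\end{proof}

\end{document}
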